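# Efimov-like towers on synthetic hyperbolic surfaces with disorder of arbitrary strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** A synthetic Poincaré half-plane supports a geometric tower of Efimov-like states at every positive energy. The known derivation relies on momentum conservation along the boundary, which any random imperfection destroys. Here we prove that the tower survives independent bounded disorder of arbitrary strength on every lattice site. At small momentum $k$, the Green function is self-averaging and obeys a log-periodic law with exactly the clean scaling factor. The disorder changes the positions and widths of the resonances through a single complex number, and at almost every energy it cannot erase them. The error is a power of $k$, at an energy resolution much finer than the level spacing. We also obtain the analogue of the three-body parameter of the clean lattice in closed form. The results hold in every dimension.

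## Introduction

Lattices with engineered tunnelings have brought negatively curved spaces within reach of quantum simulators [1,2]. Zhang, Lv, Yan and Zhou [1] observed that the Schrödinger equation on a Poincaré half-plane separates into the hyper-radial equation of the Efimov problem [3,4]. With a hard wall along a horocycle, each energy $E>0$ then carries infinitely many states, whose momenta have the asymptotic ratio $e^{\pi\sqrt{\kappa/E}}$, where $-\kappa$ is the curvature. They derived this in the continuum and checked it numerically on a lattice. A real lattice, however, has random onsite energies. Every state in the tower is reflected near the wall, where the disorder is not averaged out, and can scatter there into all the other states.

In this work, we show that the discrete scaling symmetry withstands such disorder, however strong. The Hamiltonian remains Hermitian, but scattering into large momenta acts on the small momenta like a short-range loss. The tower therefore takes the form that Braaten and Hammer found for Efimov states with inelastic decay [4].

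The difficulty is the energy resolution. At momentum $k$ the level spacing is of order $1/\ln(1/k)$, so any fixed disorder eventually exceeds it and perturbation theory does not apply. We need estimates that deteriorate only polynomially as the resolution improves. We obtain them from the certificate-influence inequality, with which Turturean recently proved the Aaronson–Ambainis conjecture [5–7].

Earlier work on these towers concerns clean systems. Robin walls are treated in Ref. [8], the number of bound states of discrete inverse-square potentials in Ref. [9], and geometric laws in the continuum in Ref. [10]. Absorbing inverse-square potentials appear in Ref. [11]. The closing of a hyperbolic cusp by a small flux, which is the periodic counterpart of our problem, was studied by Selberg and by Phillips and Sarnak [12]. Studies of disorder in hyperbolic geometry have addressed localization [13–15]. In the Russian doll model, random level ordering was found to spoil the renormalization cycle inside the band [16]. We know of no earlier proof that an Efimov-like tower survives extensive disorder.

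## Results

*Lattice model with disorder.* We label the sites by $(x,j)$, with $x\in\mathbb Z^d$ and $j=1,2,\dots$, and set $\kappa=1$. Let $J$ be multiplication by $j$, and let $\nabla^2$ be the lattice Laplacian with a Dirichlet condition at $j=0$. The Hamiltonian is

$$H=H_0+V,\qquad H_0=-J\nabla^2J-\tfrac14 .\tag{1}$$

For $d=1$, $H_0$ is the half-plane model of Ref. [1], with tunnelings $-j^2$ and $-j(j+1)$ and onsite energy $4j^2-1/4$. The real potentials $V_{x,j}$ are independent, have mean zero, and obey $|V_{x,j}|\le W$. Their distribution may depend on $j$ but not on $x$, and is otherwise arbitrary.

At momentum $k$ along the wall, $H_0$ reduces to

$$h(k)=h_0+\omega^2J^2,\qquad \omega(k)^2=4\sum_{i=1}^d\sin^2(k_i/2),$$

where $h_0=h(0)$ and $\omega\simeq|k|$ for small $k$. We write $z=E+i\eta$, $\nu=\sqrt z$ and $G=(H-z)^{-1}$. The average $\mathbb EG$ conserves $k$. Its block at momentum $k$ is a matrix $\bar G(k,z)$ in the row indices.

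*Efimov-like states in the clean lattice.* Define

$$\zeta(k,z)=\frac{1-2i\nu}{1+2i\nu}\left[\frac{\Gamma(i\nu)\,\Gamma(\frac12-i\nu)}{\Gamma(-i\nu)\,\Gamma(\frac12+i\nu)}\right]^2\left(\frac8\omega\right)^{2i\nu}.\tag{2}$$

At real energy, $\zeta=e^{2i\nu\ln(k_*/\omega)}$, with

$$k_*=8\exp\frac{2\arg\Gamma(i\nu)-2\arg\Gamma(\frac12+i\nu)-\arctan2\nu}{\nu}.$$

**Theorem 1.** *Fix $E>0$. The small values of $\omega$ for which $E$ is an eigenvalue of $h(k)$ form a sequence*

$$\omega_n=k_*e^{-n\pi/\nu}\left[1+O(e^{-n\pi/\nu})\right],$$

*with exactly one value for each large integer $n$.*

Thus $k_*$ plays the role of the three-body parameter. The proof is in Supplementary Note 1.

*Efimov-like states with disorder.* Let $\Pi_\delta$ project onto the momenta with $\omega\le\delta$, and put $\Lambda=(2+|z|+W)/\eta$.

**Theorem 2.** *There are constants $a,c,C>0$, depending only on $d$, such that the following holds for every $W$ and every compact interval $I\subset(0,\infty)$.*

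*(i) Self-averaging. For $0<\eta\le1$, $0<\delta<1$ and any nonrandom state $g$,*

$$\mathbb E\,\|\Pi_\delta(G-\mathbb EG)g\|^2\le\Lambda^C\delta^c\|g\|^2 .$$

*(ii) Scaling law. There are a scalar $r(z)$ and a rank-one matrix $Z(z)$, analytic in $z$ and independent of $k$, such that*

$$\Big\|J^{-a}\Big[\bar G(k,z)-\bar G(0,z)-\frac{\zeta}{1-r\zeta}\,Z\Big]J^{-a}\Big\|\le\omega^c\tag{3}$$

*for $E\in I$, $\omega\le\omega_0$ and $\omega^c\le\eta\le\eta_0$. Here $\omega_0,\eta_0>0$ depend only on $I$, $W$ and $d$.*

*(iii) Persistence. For almost every $E>0$, the functions $r$, $Z_{jj}$ and $\bar G_{jj}(0,\cdot)$ have finite limits as $\eta\to0$, and*

$$0<|r(E)|\le1 .$$

*For each sufficiently large $j$, $Z_{jj}(E)\neq0$ for almost every $E$.*

*(iv) Weak disorder. As $W\to0$, $r\to1$ in $L^2(I)$.*

The proof is in Supplementary Notes 2–4. To read off the tower, write $r(E)=e^{-2\eta_*}(k_W/k_*)^{2i\nu}$ with $k_W>0$, and choose $\eta=\omega^c$. Since $\eta\ln\omega\to0$, we may evaluate $\zeta$ at real energy. For almost every $E$, as $k\to0$,

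$$\big|\bar G_{jj}(k,E+i\omega^c)-\bar G_{jj}(0,E+i0)\big|^2=\frac{e^{2\eta_*}|Z_{jj}(E)|^2/4}{\sin^2[\nu\ln(\omega/k_W)]+\sinh^2\eta_*}+o(1).\tag{4}$$

If $\eta_*=0$, Eq. (4) holds wherever the sine stays bounded away from zero.

Equation (4) describes infinitely many resonances, located at $\omega=k_We^{-n\pi/\nu}$. They all have the same shape on a logarithmic scale, with the inelasticity parameter $\eta_*$ of Ref. [4]. By (iii), $\eta_*$ is finite at any disorder strength, so the contrast does not fade along the tower. By (iv), weak disorder leaves the resonances sharp and near their clean positions at most energies.

*Realizations in experiments.* In a resonator array with uniform amplitude damping rate $\eta$, a drive $g$ at frequency $E$ produces the steady state $Gg$. Part (i) shows that the long-wavelength response of one typical sample agrees with the average. The tower can therefore be sought by scanning the wavelength of the drive along one row, without averaging over devices.

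## Discussions

Theorem 2 shows that translation symmetry is not needed for the Efimov-like scaling of Ref. [1]. The curvature fixes the scaling factor, while the disorder affects the positions and widths of the resonances only through $r(E)$.

Several questions remain open. We have not determined whether $\eta_*$ is strictly positive, nor the spectral type of $H$. The exponent $c$ from our proof is small, so the theorem is asymptotic and gives no practical device size. Our disorder has bounded strength per lattice site, as fabrication errors would. Disorder that is homogeneous in the hyperbolic metric is a different problem. We also make no claim about the funneling dynamics discussed in Ref. [1].

## Supplementary Note 1: The clean lattice

Here $E\in I$ and $\mu=\operatorname{Im}\nu\ge0$ is small, unless stated otherwise. Put $\lambda=z+\frac14$, $\omega=2\sinh(p/2)$ and $\Psi_j=j\varphi_j$. The equation $(h(k)-z)\varphi=0$ becomes

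$$\Psi_{j+1}+\Psi_{j-1}-2\cosh p\,\Psi_j=-\lambda\Psi_j/j^2,\qquad j\ge1,\tag{S1}$$

with $\Psi_0=0$. A solution with $\Psi_0=1$ solves $(h(k)-z)\varphi=\delta_1$ instead.

For $\lambda=0$, the solution with $(\Psi_0,\Psi_1)=(0,1)$ has $\varphi_j\ge1$. Hence $h(k)$ is in the limit-point case, and finitely supported vectors form a core. Hardy's inequality gives $h_0\ge0$.

*Integral representation.* Let $f$ vanish as $t\to p$ and solve

$$f''+\frac{\lambda f}{2\cosh t-2\cosh p}=0,\qquad t>p.\tag{S2}$$

Set $\Psi_0=f'(\infty)$ and $\Psi_j=j^2\int_p^\infty e^{-jt}f\,dt$. Two integrations by parts give, for all $j\ge0$,

$$\Psi_j=e^{-jp}f'(\infty)+\int_p^\infty(e^{-jt}-e^{-jp})f''\,dt .$$

The left side of (S1) is therefore $\int e^{-jt}(2\cosh t-2\cosh p)f''dt=-\lambda\Psi_j/j^2$. So $\Psi$ solves (S1). For $p>0$ it is the decaying solution.

*Zero momentum.* For $p=0$, (S2) is solved by the Legendre functions $f_\pm=2Q_{-1/2\mp i\nu}(\coth\frac t2)$. Their standard expansions [17] give $f_\pm'(\infty)=1$ and

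$$f_\pm=\sqrt\pi\,\frac{\Gamma(\frac12\mp i\nu)}{\Gamma(1\mp i\nu)}\sqrt t\,(t/4)^{\mp i\nu}\,[1+O(t^2)].\tag{S3}$$

Write the corresponding solutions as $\Psi_j=jm_j^\pm$. They have $\Psi_0=1$, and Watson's lemma gives

$$m_j^\pm=b_\pm j^{-1/2\pm i\nu}[1+O(j^{-2})],\qquad b_\pm=\sqrt\pi\,4^{\pm i\nu}\frac{\Gamma(\frac12\mp i\nu)\Gamma(\frac32\mp i\nu)}{\Gamma(1\mp i\nu)} .$$

We also need estimates that are uniform at large $E$. Let $N=2+|\nu|$, with $\mu\le1/8$ and $|\nu|$ bounded below. For large $j$, the sequences $y_j^\pm=j^{1/2\pm i\nu}$ solve (S1) at $p=0$ up to $O(N^4j^{-4}|y_j^\pm|)$. Their Wronskian is $2i\nu+O(N^C/j)$.

By variation of constants, any solution has limiting coefficients $\alpha=(\alpha_+,\alpha_-)$ in this basis. For $R\ge N^C$, the coefficients representing $(\Psi_R,\Psi_{R+1})$ differ from $\alpha$ by $O(N^C|\alpha|/R)$. The current $\mathcal J_R=\operatorname{Im}(\bar\Psi_R\Psi_{R+1})$ is then

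$$\mathcal J_R=\operatorname{Re}\nu\left(|\alpha_+|^2R^{-2\mu}-|\alpha_-|^2R^{2\mu}\right)+O\big((\mu+N^CR^{-1/2})|\alpha|^2\big).\tag{S4}$$

Conservation of the Wronskian and Stirling's formula give, respectively,

$$\Delta:=m_1^+-m_1^-=2i\nu b_+b_-\ne0,\qquad \ln|b_+/b_-|=O(\mu\ln N).\tag{S5}$$

From now on, $\varphi=(m^+-m^-)/\Delta$ denotes the regular solution at $k=0$. It has $\varphi_1=1$.

*Matching.* For $p>0$, the denominator in (S2) equals

- $(t^2-p^2)[1+O(t^2)]$ on $(p,\sqrt p\,]$;
- $4\sinh^2(t/2)[1+O(p^2/t^2)]$ on $[\sqrt p,\infty)$.

Dropping the brackets gives two comparison equations. The outer one is solved by $f_\pm$. With $s=t/p$, the inner one is solved by

$$(s^2-1)P'_{-1/2+i\nu}(s)=\sqrt{\frac s{2\pi}}\sum_\pm\frac{\Gamma(\pm i\nu)}{\Gamma(-\frac12\pm i\nu)}(2s)^{\pm i\nu}[1+O(s^{-2})].\tag{S6}$$

Comparing the leading terms of (S3) and (S6) shows that the inner solution continues as a multiple of $f_+-\zeta f_-$, with $\zeta$ given by Eq. (2). Replacing $p$ by $\omega$ in $\zeta$ costs $O(p^2)$.

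To bound the error, substitute $f=\sqrt t\,w(\ln t)$ on $[2p,1]$. The exact equation and both comparison equations take the form $w''+\nu^2w=O(t^2+p^2/t^2)w$. Gronwall's inequality bounds their propagators by $O(p^{-\mu})$.

The dropped brackets change the coefficient by a function whose integral over $\ln t$ is $O(p)$. The corrections in (S3) and (S6) at $t=\sqrt p$ are also $O(p)$. On $(p,2p)$ and $(1,\infty)$, the Volterra form of (S2) gives relative errors $O(p^2)$. Finally, the region $t<\sqrt p$ contributes $O(p^{3/4-C\mu})$ to $\Psi_1$. Hence the decaying solution can be normalized so that

$$\Psi_0=1-\zeta+O(\omega^{1-C\mu}),\qquad \Psi_1=m_1^+-\zeta m_1^-+O(\omega^{1/2}).\tag{S7}$$

*Proof of Theorem 1.* At real energy the inner solution is real, so $i\zeta^{-1/2}\Psi_0=2\sin[\nu\ln(k_*/\omega)]+O(\omega)$ is real. Its zeros therefore lie in the stated windows, with at least one in each. In these windows $\Psi_1\simeq\Delta\neq0$, and

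$$\frac{d}{d\omega^2}\frac{\Psi_0}{\Psi_1}=\sum_{j\ge1}\frac{\Psi_j^2}{\Psi_1^2}>0 .$$

Each window thus contains exactly one zero. ∎

*Rank-one structure.* Let $G_0(k)=(h(k)-z)^{-1}$ and $\beta=G_0(k)_{11}-G_0(0)_{11}$. Note that $G_0(k)_{11}=\Psi_1/\Psi_0$ and $G_0(0)\delta_1=m^+$. For small $\omega$ we have $|\zeta|=\omega^{2\mu}e^{O(\mu)}$, so $|1-\zeta|\ge c\eta$. For $\eta\ge\omega^{1/4}$, (S7) then gives

$$\beta=\frac{\Delta\zeta}{1-\zeta}+O(\eta^{-2}\omega^{1/2}).\tag{S8}$$

Moreover, for any fixed $0<a\le1/4$ and $\mu\le a/2$,

$$\|J^{-a}[G_0(k)-G_0(0)-\beta\varphi\varphi^T]J^{-a}\|\le C\eta^{-1}\omega^{c}.\tag{S9}$$

To see this, let $\varphi^k$ and $\tilde\varphi^k$ be the solutions with $(\Psi_0,\Psi_1)=(0,1)$ and $(1,0)$. For $i\le j$,

$$G_0(k)_{ij}=\varphi_i^k\big[\tilde\varphi_j^k+G_0(k)_{11}\varphi_j^k\big].$$

Take $R$ to be a small power of $1/\omega$. The variation-of-constants kernel at $k=0$ is polynomially bounded, so on $j\le R$ these solutions differ from their $k=0$ values by $O(\omega^2R^C)$. The block $i,j\le R$ of (S9) is therefore $O(\omega^2R^C/\eta)$. The remaining blocks are $O(R^{-a/2}/\eta)$, because $|\beta|\le2/\eta$ and $|\varphi_j|\le Cj^{-1/2+\mu}$. This proves (S9).

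## Supplementary Note 2: Concentration at arbitrary disorder

In this note and the next, $E$ is arbitrary and $0<\eta\le1$. The notation $A\preceq B$ means $A\le\Lambda^CB$. The constants $C$ and $c$ depend only on $d$ and may change between lines.

*Stationary representation.* We use the augmented-space representation [18]. Let $\Omega$ be the space of potentials, $T_x$ the shift on $\Omega$, and $\mathcal K=L^2(\Omega;\ell^2(\mathbb N))$. Write the unitary action of $T_x$ on $\mathcal K$ as $e^{ix\cdot D}$. With the normalized measure $dk$ on the Brillouin zone, the formula

$$\Phi(x;V)=\int dk\,e^{ik\cdot x}\,\hat\Phi(k;T_xV)$$

maps $\mathcal K$-valued functions of $k$ unitarily onto random wavefunctions. A Fourier multiplier $m(q)$ becomes $m(k+D)$, and $V$ becomes $v=\operatorname{diag}(V_{0,j})$. The average $\mathbb E$ is the projection onto constants in $\mathcal K$. We put $\mathbb Q=1-\mathbb E$.

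If $\hat\Phi$ is supported in a set of measure $\rho$, the Cauchy–Schwarz inequality gives

$$\mathbb E|\Phi(x,j)|^2\le\rho\,\mathbb E\|\Phi\|^2\quad\text{for every site}.\tag{S10}$$

*The cited inequality.* Let $f:\{0,1\}^n\to\{0,1\}$ be nonconstant. Suppose that vectors $\ell(\xi)\in\mathbb R_{\ge0}^n$ satisfy $\sum_{i:\xi_i\ne\xi_i'}\ell_i(\xi)\ge1$ whenever $f(\xi')\ne f(\xi)$. For uniform $\xi$, the certificate-influence inequality of Turturean [5], in the form of Lemma 2.5 of Ref. [6], states that

$$\max_i\Pr[\text{flipping }\xi_i\text{ changes }f]\ge4\,\mathbb E\frac{1_{f=1}}{\|\ell\|_1}\;\mathbb E\frac{1_{f=0}}{\|\ell\|_1}.\tag{S11}$$

The next lemma follows the thresholding argument of those references.

**Lemma 1.** *Let $F$ be a bounded real measurable function of countably many fair bits. Suppose that weights $w_i(\xi)\ge0$ satisfy*

$$|F(\xi)-F(\xi')|\le\sum_{i:\xi_i\ne\xi'_i}w_i(\xi),\qquad\sum_iw_i\le K,\qquad\mathbb Ew_i\le\varepsilon .$$

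*Then $(\mathbb E|F-\mathbb EF|)^5\le256K^4\varepsilon$.*

*Proof.* Conditioning $F$ and $w$ on the first $n$ bits preserves the hypotheses. By martingale convergence, it suffices to treat finitely many bits.

Let $s=\mathbb E|F-\mathbb EF|>0$ and $\gamma=\sqrt{\varepsilon s}/2$. By averaging over $|t-\mathbb EF|\le s/4$, choose $t$ in this range that is not a value of $F$ and has $\Pr[|F-t|\le\gamma]\le4\gamma/s$. Both $\mathbb E(F-t)_+$ and $\mathbb E(t-F)_+$ are at least $s/4$.

Apply (S11) to $f=1_{F>t}$ with $\ell=w/|F-t|$. Its right side is at least $s^2/(4K^2)$. A flip of bit $i$ changes $f$ only if $|F-t|\le\gamma$ or $w_i>\gamma$. Its left side is therefore at most $4\gamma/s+\varepsilon/\gamma=4\sqrt{\varepsilon/s}$. ∎

**Lemma 2.** *Let $A$ be self-adjoint and invariant under translations in $x$, and put $G_V=(A+V-z)^{-1}$. Let $f,g_1,g_2$ be nonrandom states of norm $\preceq1$, each with momentum support of measure at most $\rho\le1/2$. Then*

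$$F(V)=\langle f,G_V(Vg_1+g_2)\rangle\quad\text{obeys}\quad\operatorname{Var}F\preceq\rho^{1/6}.$$

*Proof.* Put $\phi=G_V^*f$ and $\chi=g_1-G_V(Vg_1+g_2)$. For another potential $V'=V+U$ bounded by $W$, the resolvent identity gives

$$F(V')-F(V)=\langle f,G_{V'}U\chi\rangle=\langle\phi,U\chi\rangle-\langle\phi,UG_{V'}U\chi\rangle.\tag{S12}$$

Consequently,

$$|F(V')-F(V)|\le\sum_{s:\,U_s\neq0}w_s,\qquad w_s=(W+2W^2/\eta)(|\phi_s|^2+|\chi_s|^2).$$

We have $\sum_sw_s\preceq1$, and (S10) gives $\mathbb Ew_s\preceq\rho$.

Suppose first that each $V_s$ is a function of $b$ fair bits. Give each of these bits the weight $w_s$. Lemma 1, applied to the real and imaginary parts of $F$, together with $|F|\preceq1$, gives $\operatorname{Var}F\preceq(b^4\rho)^{1/5}$.

For a general distribution, take a power of two $n\in[1/\rho,2/\rho]$. Round $V_s$ to one of $n$ values, with error at most $W/n$. Round the resulting probabilities down to multiples of $n^{-3}$, and add the missing mass to the most likely value. The new law uses $b=3\log_2n$ bits and is at most $1+1/n$ times the rounded law.

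We can therefore couple a potential $V^\circ$ with this law to $V$, independently at each site. In this coupling, the rounded $V_s$ equals $V_s^\circ$ except on an event of probability at most $1/n$ that is independent of $V^\circ$. Thus

$$\mathbb E[\,|V_s-V_s^\circ|^2\mid V^\circ]\le10W^2/n.$$

The first equality in (S12), based at $V^\circ$, now gives $\mathbb E|F(V)-F(V^\circ)|^2\preceq\rho$. The previous paragraph applies to $V^\circ$, whose law again depends only on the row. Since $b=O(\ln(1/\rho))$, the claim follows. ∎

## Supplementary Note 3: The self-energy

We first confine the particle to $j\lesssim1/\delta$. For $0\le\delta<1$, put $\omega_\delta=\max(\omega,\delta)$ and $h^\delta(q)=h_0+\omega_\delta(q)^2J^2$. Define

$$\mathcal R^\delta(k)=[h^\delta(k+D)+v-z]^{-1},\qquad\mathcal G^\delta(k)=[h^\delta(k+D)+\mathbb Qv\mathbb Q-z]^{-1}\big|_{\mathbb Q\mathcal K},$$

$$B^\delta(k)=\mathcal G^\delta(k)v,\qquad\Sigma^\delta(k)=-\mathbb E\,vB^\delta(k).$$

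The last two operators act on nonrandom vectors $u\in\ell^2(\mathbb N)$. Because $v$ has mean zero, $vu\in\mathbb Q\mathcal K$. We omit the superscript when $\delta=0$.

The Schur complement formula gives

$$\bar G(k)=[h(k)+\Sigma(k)-z]^{-1},\qquad\mathbb Q\mathcal R(k)\mathbb E=-B(k)\bar G(k).\tag{S13}$$

Here $\operatorname{Im}\Sigma\le0$ and $\|\Sigma\|\le W^2/\eta$. Since $h(D)$ is a real operator, $S:=\Sigma(0)$ satisfies $S^T=S$. In this representation, $\Pi_\delta=1_{\omega(k+D)\le\delta}$.

**Lemma 3.** *Uniformly in $k$,*

$$\|\Pi_\delta B(k)\|\preceq\delta^c,\qquad\|\Sigma(k)-S\|\preceq|k|^c,\qquad\|J^aSJ^a\|\preceq1,$$

*for some $a\in(0,1/4]$ depending only on $d$.*

*Proof.* We may assume that $\delta$ is small.

*Step 1: Energy estimates.* Take the real part of the resolvent equation and use $h_0\ge0$. This gives

$$\|\omega_\delta(k+D)J\,\mathcal G^\delta(k)\|\preceq1,\tag{S14}$$

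and likewise for $\mathcal R^\delta$ and for both adjoints. Since $\omega$ is 1-Lipschitz,

$$|\omega_\delta(q)^2-\omega_\delta(q')^2|\le2\delta^{-1}|q-q'|\,\omega_\delta(q)\omega_\delta(q').$$

The resolvent identity then yields

$$\|\mathcal G^\delta(k)-\mathcal G^\delta(k')\|+\|\mathcal R^\delta(k)-\mathcal R^\delta(k')\|\preceq|k-k'|/\delta.\tag{S15}$$

*Step 2: One transverse mode.* Fix $k$ and unit vectors $u,u'\in\ell^2(\mathbb N)$. Let $X=\langle u',B^\delta(k)u\rangle$, a random variable with mean zero. We claim that

$$\|\Pi_\delta X\|_{L^2(\Omega)}\preceq\delta^{1/24}.\tag{S16}$$

The definitions give $B^\delta(k)u=\mathcal R^\delta(k)[v-\Sigma^\delta(k)]u$. Let $\vartheta(q)=\min\{1,(2-\omega(q)/\delta)_+\}$, and let $\mathcal C$ be a cube of measure $\gamma^d$ centered at $k$, where $\gamma\le\delta$. Apply Lemma 2 to the operator $A$ with symbol $h^\delta$, and to the states

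$$\hat f=\delta^{-d/2}\vartheta\,u',\qquad\hat g_1=\gamma^{-d/2}1_{\mathcal C}\,u,\qquad\hat g_2=-\gamma^{-d/2}1_{\mathcal C}\,\Sigma^\delta(k)u .$$

It gives $\operatorname{Var}F\preceq\delta^{d/6}$. In the stationary representation,

$$F=(\gamma/\delta)^{d/2}\,\gamma^{-d}\!\int_{\mathcal C}dk'\,\vartheta(k'+D)\big\langle u',\mathcal R^\delta(k')[v-\Sigma^\delta(k)]u\big\rangle .$$

By (S15), the integrand differs from $\vartheta(k+D)X$ by $\preceq\gamma/\delta$ in $L^2(\Omega)$. Applying $\mathbb Q$, we obtain

$$\|\Pi_\delta X\|\le\|\vartheta(k+D)X\|\preceq\gamma/\delta+(\delta/\gamma)^{d/2}\delta^{d/12}.$$

The choice $\gamma=\delta^{13/12}$ proves (S16).

*Step 3: All transverse modes.* On the range of $\Pi_\delta$, $h^\delta(k+D)$ equals the fixed operator $h_*=h_0+\delta^2J^2$. For $L\ge2$, this operator has $O(\sqrt L\ln(L/\delta))$ eigenvalues at or below $L$. Indeed, the quadratic form of $h_*-L$ is

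$$\sum_{j\ge0}|\Psi_{j+1}-\Psi_j|^2+\sum_{j\ge1}\big[\delta^2-(L+\tfrac14)/j^2\big]|\Psi_j|^2 .$$

Deleting the bonds between dyadic blocks of rows lowers it. Only $O(\ln(L/\delta))$ blocks can then have nonpositive directions. Each has $O(\sqrt L)$ of them, because the Neumann eigenvalues on $l$ sites are at least $4n^2/l^2$, $n=0,1,\dots$.

Let $\Phi=\Pi_\delta B^\delta(k)u$. The resolvent equation gives $\|h_*\Phi\|\preceq1$. Use this bound for the modes above $L$, and use (S16) for each mode at or below $L$. Then

$$\|\Phi\|^2+\|\delta J\Phi\|^2\le\langle\Phi,(1+h_*)\Phi\rangle\preceq L^{3/2}\ln(L/\delta)\,\delta^{1/12}+L^{-1}.$$

Taking $L=\delta^{-1/24}$ gives

$$\|\Pi_\delta B^\delta\|+\|\delta J\Pi_\delta B^\delta\|\preceq\delta^c.\tag{S17}$$

*Step 4: Removing the confinement.* The difference $\omega_\delta^2-\omega_{\delta/2}^2$ lies between $0$ and $\delta^2$, and vanishes outside the range of $\Pi_\delta$. The resolvent identity, (S14) and (S17) give

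$$\|B^\delta-B^{\delta/2}\|\le\|\mathcal G^{\delta/2}\,\delta J\|\,\|\delta J\Pi_\delta B^\delta\|\preceq\delta^c .$$

As $\delta\to0$, $h^\delta(k+D)$ converges on the core of vectors supported on finitely many rows. Hence $B^\delta\to B$ strongly. Summing over dyadic scales gives $\|B-B^\delta\|\preceq\delta^c$.

Together with (S17), this proves the first claim. Together with (S15) and (S14), it gives

$$\|\Sigma(k)-S\|\preceq\delta^c+|k|/\delta,\qquad\|1_{j>R}S\|\preceq\delta^c+1/(\delta R).$$

Choose $\delta=|k|^{1/2}$ in the first bound and $\delta=R^{-1/2}$ in the second. By symmetry, $\|S1_{j>R}\|\preceq R^{-c}$ as well. Summing over dyadic blocks proves the last claim for $a<c/2$. ∎

Theorem 2(i) follows from (S13) and the first bound of Lemma 3, by integrating over $k$.

## Supplementary Note 4: The scaling law and its persistence

Work in the connected domain $\mathcal D=\{E>0,\ 0<\eta<1,\ \mu<a/2\}$. Put

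$$Y=\bar G(0,z),\quad\psi=(1-YS)\varphi,\quad\tau=\varphi^TS\psi,\quad r=1-\Delta\tau,\quad Z=\Delta\,\psi\psi^T .$$

Since $J^{-a}\varphi\in\ell^2$, Lemma 3 shows that these quantities are well defined and analytic in $\mathcal D$. Except in the paragraph on high energies, we take $E\in I$ and let constants depend on $I$ and $W$.

*Proof of (ii).* Let $X=[h(k)+S-z]^{-1}$. Lemma 3 gives $\|\bar G(k)-X\|\preceq\omega^c$. We also have the exact identity

$$X-Y=(1-YS)[G_0(k)-G_0(0)](1-SX).$$

Let $\mathcal E$ denote any operator with $\|J^{-a}\mathcal EJ^{-a}\|\preceq\omega^c$. By (S9) and the symmetry of $S$ and $Y$,

$$X-Y=\beta\psi\psi^T-\beta\psi\,\varphi^TS(X-Y)+\mathcal E .$$

Multiply on the left by $\varphi^TS$ to eliminate $\varphi^TS(X-Y)$. This gives

$$(1+\beta\tau)(X-Y)=\beta\psi\psi^T+\mathcal E.\tag{S18}$$

We must bound the prefactor from below. If $|1+\beta\tau|\le1/2$, then $|\beta|\ge1/(2|\tau|)\ge\Lambda^{-C}$. The identity $\varphi=\psi+G_0(0)S\psi$ and $\varphi_1=1$ give $\|J^{-a}\psi\|\ge\Lambda^{-C}$. Since $\|X-Y\|\le2/\eta$, (S18) forces $|1+\beta\tau|\ge\Lambda^{-C}$ whenever $\eta$ exceeds a sufficiently small power of $\omega$.

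We may therefore divide by $1+\beta\tau$. By (S8),

$$\frac{\beta}{1+\beta\tau}=\frac{\Delta\zeta}{1-r\zeta}+O(\Lambda^C\omega^c).$$

Decreasing $c$ absorbs all powers of $\Lambda$ and proves Eq. (3).

*Boundary values of $r$.* The vector $\psi$ solves $(h_0-z)\psi=-S\psi$. Pair this equation with $\psi_R^{<}=1_{j\le R}\psi$ and take the imaginary part. Since $\operatorname{Im}S\le0$,

$$\mathcal J_R=-\eta\|\psi_R^<\|^2+\operatorname{Im}\langle\psi_R^<,S\psi\rangle\le\Lambda^CR^{-a/2}.\tag{S19}$$

Next use $\psi=\varphi-G_0(0)S\psi$ and $G_0(0)_{ij}=\varphi_im_j^+$ for $i\le j$. On the two rows $R$ and $R+1$,

$$\Delta\psi=(r+\epsilon_1)m^+-(1+\epsilon_2)m^-,\qquad|\epsilon_{1,2}|\preceq R^{-a/2}.\tag{S20}$$

Choose $R$ to be a large power of $\Lambda$, and insert (S20) into (S4) and (S19). With (S5), this gives

$$|r(z)|\le1+C\eta\ln(1/\eta)$$

for small $\eta$. By Fatou's theorem, $r$ has boundary values almost everywhere, and $|r(E)|\le1$.

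*Boundary values of $Z_{jj}$.* Fix $j$ and a point $z$ with small $\eta$. Choose $\omega=e^{-\Theta(1/\eta)}$ so that $1/8\le|\zeta|\le1/4$, and let $\ln\omega$ run through two periods. Equation (3) applies throughout. The quantity $\zeta/(1-r\zeta)$ takes every phase, and its modulus is at least $1/12$.

Since $\operatorname{Im}\bar G_{jj}(k,z)\ge0$, it follows that $|Z_{jj}|\le12(1+\operatorname{Im}Y_{jj})$. Thus $Z_{jj}/(Y_{jj}+i)$ is bounded and analytic. The Herglotz function $Y_{jj}$ has finite boundary values almost everywhere, so $Z_{jj}$ does too.

*High energies.* Take $z=E+i/2$ with $E\to\infty$, so that $\Lambda=O(E)$ and $\mu=O(E^{-1/2})$. Let $T=S-SYS$, so that $\tau=\varphi^TT\varphi$. Then $\|T\|$ is bounded independently of $E$, and $\|J^aTJ^a\|\preceq1$. Put

$$u_1=\|1_{j\le R}\sqrt\Delta\,\varphi\|,\qquad u_2=\|1_{j>R}J^{-a}\sqrt\Delta\,\varphi\| .$$

Splitting $\varphi$ at row $R$ gives

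$$|1-r|\le\|T\|u_1^2+\Lambda^Cu_2(u_1+u_2).$$

By (S5), the coefficients of $\sqrt\Delta\,\varphi$ obey $|\alpha_\pm|^2=[1+O(\mu\ln E)]/(2|\nu|)$. Take $R$ to be a large power of $E$. Then $u_2\le CR^{-a/2}$. The equality in (S19) with $S=0$, combined with (S4), gives $u_1^2=O(E^{-1/2}\ln E)$. Therefore $r(E+i/2)\to1$, and $r$ is not identically zero.

*Proof of (iii).* At any fixed $z$ with small $\eta>0$, the term $m^-$ dominates (S20) at large $R$. Hence $Z_{jj}\not\equiv0$ for all large $j$.

By the F. and M. Riesz uniqueness theorem, a bounded analytic function that is not identically zero has nonzero boundary values almost everywhere. Apply this to $r$ and to $Z_{jj}/(Y_{jj}+i)$ on rectangles above $I$. Together with the boundary values obtained above, this proves (iii).

*Proof of (iv).* All our bounds are uniform for $W\le1$. At fixed $z$, $\|T\|\to0$ as $W\to0$, while $\|J^aTJ^a\|$ stays bounded. Approximating $\varphi$ by finitely supported vectors gives $r(z)\to1$.

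Cauchy's theorem on a rectangle above $I$, with dominated convergence, then gives $\int_Ir\,dE\to|I|$. Since $|r(E)|\le1$,

$$\int_I|1-r|^2dE\le2\operatorname{Re}\int_I(1-r)\,dE\to0 .\qquad∎$$

## References

1. R. Zhang, C. Lv, Y. Yan and Q. Zhou, Sci. Bull. **66**, 1967 (2021), arXiv:2010.05135.
2. A. J. Kollár, M. Fitzpatrick and A. A. Houck, Nature **571**, 45 (2019).
3. V. Efimov, Phys. Lett. B **33**, 563 (1970).
4. E. Braaten and H.-W. Hammer, Phys. Rep. **428**, 259 (2006).
5. D. Turturean, *A proof of the Aaronson–Ambainis conjecture*, arXiv:2611.09773.
6. G. Blanc, J. Docter, C. Strassle and L.-Y. Tan, *Proof of the Aaronson–Ambainis conjecture: an exposition*, arXiv:2611.11626.
7. T. Huffstutler, D. Miloschewsky and S. Podder, arXiv:2611.12795.
8. D. Fedotov and S. Nechaev, arXiv:2511.18510.
9. D. Damanik and G. Teschl, arXiv:math/0509110.
10. A. Hassell and S. Marshall, arXiv:math/0510617.
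11. R. Plestid, C. P. Burgess and D. H. J. O'Dell, arXiv:1804.10324.
12. R. Phillips and P. Sarnak, Geom. Funct. Anal. **4**, 93 (1994), and references therein.
13. A. Chen, J. Maciejko and I. Boettcher, arXiv:2310.07978.
14. A. Altland, T. Micklitz, D. Sharma, M. Usoltcev and C. Wille, arXiv:2604.24917.
15. S. Becker and I. Oltman, arXiv:2609.20798.
16. V. Motamarri, I. M. Khaymovich and A. Gorsky, arXiv:2406.08573.
17. *NIST Digital Library of Mathematical Functions*, Chapter 14.
18. A. Mookerjee, J. Phys. C **6**, 1340 (1973).
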